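\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}

\begin{document}

\title[Gau\ss-Manin determinants on non-archimedean curves]{A Formula for Gau\ss-Manin Determinants on Non-archimedean Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

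\begin{abstract}
We extend the formula of Bloch and Esnault for the Gau\ss-Manin determinant from algebraic to analytic connections, on the complement of finitely many points and discs in a projective curve over a non-archimedean field of characteristic zero. Genus, residue characteristic and ramification are arbitrary. For overconvergent $F$-isocrystals, over a residue field which need be neither finite nor perfect, we lift the formula to an isomorphism compatible with Frobenius.
\end{abstract}
\maketitle

\begin{quote}
The true face of Mount Lu is hidden from me,\\
Only because I stand among its hills.\\
\hspace*{\fill}Su Shi
\end{quote}

\section{Introduction}

Let $K$ be a field of characteristic $0$, complete for a non-archimedean absolute value, and let $d_K:K\to\Omega$ be a continuous derivation into a finite dimensional $K$-vector space. Let $X/K$ be a smooth, projective, geometrically connected curve. Remove from $X$ a finite non-empty set of disjoint \emph{holes}, each a point, an open disc or a closed disc, and call the rest $U$. We allow the trivial absolute value when all holes are points, and call this the algebraic case.

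Let $(E,\nabla)$ be an analytic connection on $U$ which also differentiates the constants $K$. We suppose it vertical, that is, flat modulo $2$-forms from the base. Its de Rham cohomology over $K$ carries the Gau\ss-Manin connection. When the cohomology is finite dimensional, we get a class
$$\det H_{DR}(U,E)=\det H^0_{DR}-\det H^1_{DR}\in\Omega/d\log K^\times$$
in the group of lines with connection over $K$. This article computes that class (theorem \ref{main}, and more precisely theorem \ref{precise}).

Bloch and Esnault \cite{BE} treated the algebraic case with $X=\mathbb P^1$, for admissible connections with at least one irregular point. Admissibility at a pole of order $m\ge2$ means that the connection matrix is $A=g\,dz/z^m+\eta/z^{m-1}$, with $g,\eta$ regular and $g(0)$ invertible. The local term they found is
\begin{equation}\label{BEterm}
\res\tr(dg\,g^{-1}\wedge A)+\frac m2\,d\log\det g(0).
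\end{equation}
Beilinson, Bloch and Esnault \cite{BBE} removed the restrictions on the genus and on the connection. Patel \cite{Pa} and Groechenig \cite{Gr} constructed de Rham $\varepsilon$-factors in higher dimension. These results concern algebraic connections.

The motivation in \cite{BE} was the analogy between irregular singularities and wild ramification, and the question was raised there whether some form of the formula applies to wildly ramified coefficients. Analytic connections contain both sides of the analogy. If the residue characteristic is $p$ and the holes are residue discs, then $H_{DR}(U,E)$ is the rigid cohomology of a curve in characteristic $p$. If $K=k((s))$ and $U$ is a punctured open disc, it is the cohomology localized at a confluence of singular points. In these situations $E$ need not be algebraic. Even when it is, its analytic and algebraic cohomologies can have different dimensions.

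For $p$-adic connections, the Euler characteristic was computed by Robba \cite{Ro} and by Christol and Mebkhout \cite{CM}. When the residue field is finite, Abe and Marmora \cite{AM} proved a product formula for the determinant of Frobenius, following Laumon \cite{La}. In that case there is no Gau\ss-Manin connection. For $\ell$-adic sheaves over perfect fields see \cite{Ya}, \cite{Gu}. We know of no earlier local formula for the Gau\ss-Manin determinant of a general analytic connection.

Along the boundary of a hole $x$ with coordinate $z$, the connection gives a module $M_x=R^r$ over a ring $R$ of Laurent series. Let $A_x=G\,dz/z+b$ be its matrix, where $b$ has entries in $R\otimes\Omega$. Let $P_-$ and $P_+$ be the projections on the negative and on the non-negative powers of $z$. Consider the Toeplitz operator $Y=P_-(z\,d/dz+G)$ on $P_-M_x$. If $Y$ is invertible, our local term is
\begin{equation}\label{eintro}
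e(M_x)=\tr\Big(Y^{-1}\big(P_-bP_+G-P_-GP_+b\big)\Big).
\end{equation}
In general one first borders $Y$ with finitely many rows and columns (definition \ref{defe}).

\begin{thm}\label{main}
Suppose the holes are defined over $K$. Let $(E,\nabla)$ be a vertical connection on $U$ with finite dimensional de Rham cohomology. Let $\nu\ne0$ be a rational $1$-form on $X$, and write $dz/z=f_x\nu$ at the hole $x$. Then, in $\Omega/d\log K^\times$,
$$\det H_{DR}(U,E)=-(\det E)|_{\dv_U\nu}+\sum_x\Big(e(M_x)+\res_x(d\log f_x\wedge\tr A_x)\Big).$$
\end{thm}

At an admissible pole, the trace can be evaluated and gives \eqref{BEterm}, with its $2$-torsion part (proposition \ref{adm}). So the theorem contains that of \cite{BE}. The same residue formula holds along a disc whenever the analytic and formal irregularities agree (proposition \ref{comp}). It also holds for exponentials with essential singularities (corollary \ref{exp}). For a general analytic connection we do not reduce the trace \eqref{eintro} to a residue.

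In residue characteristic $p$ the determinant also carries a Frobenius, and the factorization extends to it.

\begin{thm}\label{mainF}
Let $K$ be discretely valued, with residue field $k$ of characteristic $p$, with a lift of Frobenius, and containing a root of $\pi^{p-1}=-p$. Let $E$ be an overconvergent $F$-isocrystal on a smooth affine curve over $k$ whose points at infinity are separable. Let $t$ be a unit on the curve with $dt$ nowhere zero. Then
$$\det H_{\rm rig}(E)\cong\bigotimes_x\sE(M_x,t)$$
as lines with Frobenius, and as lines with Frobenius and connection if $E$ has a compatible connection along $\Omega$. The line $\sE(M_x,t)$ depends only on $M_x$ and $t$. It is the dual of the line defined by the convergent sum and product \eqref{ThetaF}.
\end{thm}

Here is an outline of the proofs. Taking principal parts identifies the sections of $E$, up to finite dimensional spaces, with $\bigoplus_xP_-M_x$. This is Tate's method \cite{Ta}. Its use for determinants of cohomology is due to Deligne and to Beilinson, Bloch and Esnault (see \cite{BBE}), and the index of $Y$ is Robba's generalized index \cite{Ro}. Along a disc the error terms are nuclear but have infinite rank, and there are no lattices on which to define determinant lines. We work with Serre's traces and Fredholm determinants instead.

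Frobenius does not commute with $D=\nabla_{t\,d/dt}$. As in \cite{CD}, it breaks $D+\alpha$ into the $q$ operators $D+(\alpha+i)/q$. We therefore treat all $\alpha\in\Z[1/p]\cap[0,1)$ at once. Each $\alpha$ contributes a determinant of the kind called joint torsion in \cite{CP}, and the normalized product of these determinants converges.

\section{Traces and Determinants}\label{s2}

Suppose first that the absolute value is non-trivial. A \emph{space} is a locally convex inductive limit of an increasing sequence of Fr\'echet spaces, on which continuous linear forms separate points. An \emph{operator} is a continuous linear map. We use two facts from \cite[\S8]{Sc}. A bijective operator is an isomorphism. An operator from a Fr\'echet space to a space factors continuously through one term of the sequence.

Let $c_0$ be the Banach space of null sequences. An operator $N:V\to V'$ is \emph{nuclear} if $N=N_1CN_2$, with $N_2:V\to c_0$, $N_1:c_0\to V'$, and $C$ a completely continuous endomorphism of $c_0$. Nuclear operators form an ideal, and $\equiv$ denotes congruence modulo this ideal.

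For $V=V'$ we define $\tr N$ and $\det(1+N)$ by applying Serre's theory \cite{Se} to $CN_2N_1$. Given two factorizations, the sum $W$ of the images of the two maps $N_1$ is a quotient of $c_0$. So it is finite dimensional or isomorphic to $c_0$, and both factorizations give the trace and determinant of $N|_W$. In the same way, $\tr$ is additive and cyclically invariant, and $\det$ is multiplicative and invariant under conjugation. The kernel and cokernel of $1+N$ are isomorphic to those of $1+CN_2N_1$, so they have the same finite dimension.

In the algebraic case a space is a vector space, an operator is a linear map, and nuclear means of finite rank. Everything below then holds with $K^n$ in place of $c_0$.

A \emph{connection} on $V$ is a continuous additive map $B:V\to V\otimes\Omega$ satisfying the Leibniz rule for $d_K$. The spaces $K^n$ and $c_0$ always carry the connection $d_K$. For $F:(V,B)\to(V',B')$ put
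$$\delta F=B'F-FB.$$
This is an operator $V\to V'\otimes\Omega$. By the Leibniz rule it is nuclear if $F$ is. If $N$ is nuclear and $1+N$ is invertible, then
\begin{equation}\label{jacobi}
d\log\det(1+N)=\tr\big((1+N)^{-1}\delta N\big).
\end{equation}
Indeed, by cyclic invariance neither side changes when $N$ is replaced by $CN_2N_1$. This matrix is the limit in norm of its truncations to finitely many rows, and for these \eqref{jacobi} is Jacobi's formula.

An operator $F:V\to V'$ is \emph{Fredholm} if its kernel and cokernel are finite dimensional. We put $\ind F=\dim\ker F-\dim\coker F$. A \emph{bordering} of $F$ is an isomorphism
$$Y:V\oplus K^n\to V'\oplus K^{n'},\qquad Y\equiv F\oplus0.$$
Necessarily $n'-n=\ind F$. Every Fredholm operator has a bordering. Choose bases of the kernel and the cokernel. Let $\iota:K^n\to V'$ lift the basis of the cokernel, and let $\ell:V\to K^{n'}$ send the basis of the kernel to the standard basis. Then take
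\begin{equation}\label{standard}
Y(v,y)=(Fv+\iota y,\ \ell v).
\end{equation}
It follows that a Fredholm operator has closed image, and that the Fredholm operators are exactly those invertible modulo nuclear ones.

\begin{defn}
Let $F$ be Fredholm with $\delta F\equiv0$. For a bordering $Y$ put $\tau(Y)=\tr(Y^{-1}\delta Y)\in\Omega$. Its class modulo $d\log K^\times$ is denoted by $\tau(F)$, or by $\tau(F;B,B')$.
\end{defn}

\begin{lem}\label{tau}
{\rm(i)} The class $\tau(F)$ is well defined and depends only on $F$ modulo nuclear operators. It is additive for compositions and direct sums.

{\rm(ii)} If $\delta F=0$, then $\tau(F)=\det\coker F-\det\ker F$. More precisely, for the bordering \eqref{standard}, $\tau(Y)$ is the connection form of this line in the chosen bases.
\end{lem}
\begin{proof}
For composable isomorphisms, $\tau(YZ)=\tau(Y)+\tau(Z)$. Adding the identity of $K$ as a direct summand does not change $\tau(Y)$. After such additions, two borderings of congruent operators differ by a factor $1+N$, and borderings of composable operators can be composed. So (i) follows from \eqref{jacobi}.

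For (ii), let $\iota':K^{n'}\to V$ and $\ell':V'\to K^n$ be the blocks of $Y^{-1}$. They are the inclusion of the kernel and the projection to the cokernel. Since $\delta F=0$ and $\ell\iota'=1$,
$$\tau(Y)=\tr(\ell'\,\delta\iota)+\tr(\delta\ell\;\iota')=\tr(\ell'\,\delta\iota)-\tr(\ell\,\delta\iota').$$
The last two matrices are the connection matrices of the cokernel and of the kernel.
\end{proof}

\section{The Local Factors}\label{s3}

We use Berkovich spaces. A hole $x$ comes with a finite extension $K_x$ of $K$, a coordinate $z$, and a ring $R=R_x$ of Laurent series over $K_x$. There are three types.
\begin{itemize}
\item[(P)] A closed point. Here $R=K_x((z))$.
\item[(O)] An open disc $|z|<\rho$. Here $R$ consists of the series converging on $\rho_0<|z|<\rho$ for some $\rho_0<\rho$.
\item[(C)] A closed disc $|z|\le\rho$ inside a larger open disc. Here $R$ consists of the series converging on $\rho<|z|<\rho_0$ for some $\rho_0>\rho$.
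\end{itemize}
The points and the open discs involved are supposed pairwise disjoint. Bundles and sections on $U$ are understood to be defined on a neighborhood of the complement of the discs, with sections and connections meromorphic at the points. Thus they are overconvergent along holes of type (O). The de Rham cohomology is that of $\Gamma(U,E)\to\Gamma(U,E\otimes\omega_{X/K})$.

Throughout, we assume that the $R_x$-modules $M_x$ induced by $E$ are free. This is automatic in the algebraic case, and also when $K$ is spherically complete, for instance discretely valued \cite{Lz}.

Fix one such ring $R$. Put $\theta=z\,d/dz$, and let $d_K$ act on the coefficients. Let $\ct$ be the constant term followed by $\tr_{K_x/K}$. We compute with $2$-forms modulo those coming from the base, and put $\res(dz/z\wedge\eta)=\ct(\eta)$ for $\eta\in R\otimes\Omega$.

A connection on $M=R^r$ with matrix $A=G\,dz/z+b$ gives two maps $D=\theta+G$ and $B=d_K+b$. Verticality means that they commute:
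\begin{equation}\label{vert}
d_KG+[b,G]=\theta(b).
\end{equation}
Write $M=M^-\oplus M^+$, where $M^\pm=P_\pm M$. For a continuous map $\Lambda$ between free modules over rings of the same type, put $T\Lambda=P_-\Lambda|_{M^-}$. Here $\Lambda$ may be linear or a connection. In the algebraic case continuity is $z$-adic.

\begin{lem}\label{toep}
In types {\rm(P)} and {\rm(O)}, $P_-\Lambda P_+$ is nuclear. In type {\rm(C)}, $P_+\Lambda P_-$ is nuclear. Hence
$$T(\Lambda\Lambda')\equiv T\Lambda\,T\Lambda'$$
when at most one factor is a connection, and $T\Lambda$ is Fredholm when $\Lambda$ is an isomorphism. For $a,c\in R$,
\begin{equation}\label{tate}
\tr[Ta,Tc]=\ct(c\,\theta(a)).
\end{equation}
\end{lem}
\begin{proof}
The off-diagonal blocks of a connection are linear, since $d_K$ commutes with $P_\pm$. In the algebraic case the block in question has finite rank. Otherwise it maps a Fr\'echet space to an increasing union of Banach spaces with completely continuous inclusions. It factors through one of them, so it is nuclear. Now
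$$T(\Lambda\Lambda')-T\Lambda\,T\Lambda'=(P_-\Lambda P_+)(P_+\Lambda'P_-).$$
In particular $[Ta,Tc]=P_-cP_+a-P_-aP_+c$. Its diagonal entries add up to $\sum_{n}n\,a_nc_{-n}$, which gives Tate's formula \eqref{tate}.
\end{proof}

Let $t\in R^\times$ with $\theta(t)\in R^\times$. Put
$$f=t/\theta(t),\qquad u=-d_K(t)/\theta(t).$$
Then $f\theta=t\,d/dt$, and $\xi=d_K+u\theta$ is the continuous extension of the derivation of $K$ which kills $t$. These two derivations commute, that is,
\begin{equation}\label{closed}
d_Kf+u\,\theta(f)-f\,\theta(u)=0.
\end{equation}
They act on $M$ by the commuting maps $D_t=fD$ and $B_t=B+uD$.

\begin{defn}\label{defe}
We say that $M$ has \emph{finite index} if $TD$, or equivalently $TD_t$, is Fredholm. In that case we put
$$e(M)=-\tau(TD;TB,TB),\qquad \varepsilon(M,t)=-\tau(TD_t;TB_t,TB_t).$$
\end{defn}

Thus $e(M)=\varepsilon(M,z)$, and this is \eqref{eintro} when $TD$ is invertible. For the trivial connection $e(R)=0$, because $T\theta$ is invertible and commutes with $d_K$.

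\begin{prop}\label{ind}
{\rm(i)} The class $\varepsilon(M,t)$ is invariant under isomorphisms of topological $K$-vector spaces $M\to M'$ which commute with $D_t$ and $B_t$, the underlying rings being of the same type. In particular it depends neither on the basis of $M$ nor on the coordinate $z$ of $R$, and it is unchanged by restriction of scalars along a finite \'etale extension of such rings.

{\rm(ii)} One has
$$\varepsilon(M,t)-r\,\varepsilon(R,t)=e(M)+\res(d\log f\wedge\tr A).$$
\end{prop}
\begin{proof}
Let $h$ be an isomorphism as in (i). By lemma \ref{toep}, $Th$ is Fredholm, $\delta(Th)\equiv0$, and $TD_t\,Th\equiv Th\,TD_t$. Now apply lemma \ref{tau}(i).

For (ii) we need a rule for changing the connections. Let $Y$ be a bordering of $T\Lambda$, and let $w$ be a matrix over $R\otimes\Omega$. Add $T(w\Lambda)$ to the connection on the source and $T(\Lambda w)$ to the one on the target. We claim that $\tau(Y)$ increases by
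\begin{equation}\label{change}
\tr\big(T[\Lambda,w]-[T\Lambda,Tw]\big).
\end{equation}
Extend Toeplitz operators by zero to the bordered spaces. Write $T(\Lambda w)=Y\,Tw+C'$ and $T(w\Lambda)=Tw\,Y+C$, with $C,C'$ nuclear. The increase is $\tr(Y^{-1}C'Y-C)=\tr C'-\tr C$. Regarding source and target as summands of one space, this equals $\tr(T[\Lambda,w]-[Y,Tw])$. Since $Y-T\Lambda$ is nuclear, its commutator with $Tw$ has trace zero, and the claim follows.

Put $B'=B+D\circ u$. Then $DB_t=B'D$, and $B_tf=fB'$ by \eqref{closed}. Hence
$$-\varepsilon(M,t)=\tau(TD;TB_t,TB')+\tau(Tf;TB',TB_t).$$
Apply \eqref{change} with $\Lambda=D$ and $w=u$. Since $\theta$ commutes with $P_-$, the first term is
$$-e(M)-\tr[TG,Tu]=-e(M)+\ct\big(\theta(u)\tr G\big).$$
Next, $B_t=\xi+(b+uG)$ and $B'=\xi+\theta(u)+(b+uG)$. Apply \eqref{change} with $\Lambda=f$ and $w=f^{-1}(b+uG)$. The second term is
$$r\,c-\ct\Big(\frac{\theta(f)}f\tr(b+uG)\Big),$$
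where $c=\tau(Tf;T(\xi+\theta(u)),T\xi)$ is computed in rank one. Adding and using \eqref{closed}, we obtain
$$\varepsilon(M,t)=e(M)+\ct\Big(\frac{\theta(f)}f\tr b-\frac{d_Kf}f\tr G\Big)-r\,c.$$
The middle term is $\res(d\log f\wedge\tr A)$. Taking $M=R$ shows that $c=-\varepsilon(R,t)$.
\end{proof}

For a closed point $y\in U$, let $(\det E)|_y\in\Omega/d\log K^\times$ be the trace from $K(y)$ to $K$ of the connection form of the fibre of $\det E$. Extend this additively to divisors. Write $\dv_U\nu$ for the part of $\dv\nu$ lying in $U$. The precise form of the main theorem is the following.

\begin{thm}\label{precise}
Let $(E,\nabla)$ be a vertical connection of rank $r$ on $U$. Its de Rham cohomology is finite dimensional if and only if every $M_x$ has finite index. In that case, for every rational $1$-form $\nu\neq0$, and with $dz/z=f_x\nu$ at $x$,
\begin{multline}\label{formula}
\det H_{DR}(U,E)-r\det H_{DR}(U,\sO)\\
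=-(\det E)|_{\dv_U\nu}+\sum_x\Big(e(M_x)+\res_x(d\log f_x\wedge\tr A_x)\Big)
\end{multline}
in $\Omega/d\log K^\times$. If $K_x=K$ for all $x$, then $\det H_{DR}(U,\sO)=0$.
\end{thm}

\section{The Toeplitz Trace: local calculation}\label{s4}

In this section $K_x=K$, and we evaluate $e(M)$ by residues. The first proposition identifies it with the local term of \cite{BE}; compare \cite[1.6]{BBE}.

\begin{prop}\label{adm}
Let $R=K((z))$.

{\rm(i)} If $G$ and $b$ have no pole, then $e(M)=0$.

{\rm(ii)} Suppose $G=z^{-s}g$ with $s\ge1$ and $g\in GL_r(K[[z]])$, and suppose $z^sb$ has no pole. Then $\ind TD=-rs$, and
\begin{equation}\label{admf}
e(M)=\res\tr(dG\,G^{-1}\wedge A)+\frac{s+1}2\,d\log\det g(0).
\end{equation}
\end{prop}
\begin{proof}
(i) The maps $TD$ and $TB$ are induced on $M/M^+$, so they commute. The finite dimensional subspace $z^{-n}M^+/M^+$ is stable under both. For large $n$, $TD$ is bijective on the quotient by this subspace. So $\ker TD$ and $\coker TD$ have the same determinant, and lemma \ref{tau}(ii) applies.

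(ii) Let $P_k$ be the projection on the powers $z^n$ with $n<k$, so that $P_0=P_-$. Let $J=(P_0-P_{-s})M$, and let a subscript $J$ denote the compression of an operator to $J$. Since $D=G(1+G^{-1}\theta)$, it maps $z^kM^+$ bijectively onto $z^{k-s}M^+$ for every $k$. Therefore $\bar D=P_{-s}D:P_0M\to P_{-s}M$ is bijective, and
$$P_{-s}DP_0=P_{-s}D,\qquad \bar D^{-1}P_{-s}=P_0D^{-1}.$$
We use the bordering $Y=\bar D\oplus1:P_0M\oplus J\to P_0M$. It shows that the index is $-rs$.

On $P_0M$ we have $\bar DP_0B=P_{-s}BD$, whence
$$P_{-s}B\bar D-\bar DP_0B=-P_{-s}\,b\,(1-P_{-s})D.$$
It follows that
$$\tau(Y)=\tr b_J-\tr\big(P_0D^{-1}b\,(1-P_{-s})D\big).$$
Put $c=G^{-1}b=\sum_{k\ge0}c_kz^k$. The operator $D^{-1}b-c=-D^{-1}\theta c$ maps $z^{-s}M^+$ into $M^+$. So the operator in the last trace takes values in $J$, and on $J$ it equals $c_JD_J$. Writing $G=\sum G_kz^k$, we have
\begin{gather*}
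\tr b_J=s\ct\tr b,\qquad \tr(c_J\theta_J)=-\frac{s(s+1)}2\tr c_0,\\
\tr(c_JG_J)=\sum_{k=0}^s(s-k)\tr(G_{-k}c_k)=s\ct\tr b+\ct\tr(\theta(G)c).
\end{gather*}
Thus
$$e(M)=\ct\tr\big(\theta(G)G^{-1}b\big)-\frac{s(s+1)}2\tr c_0.$$
By \eqref{vert}, $\ct\tr d_KG=0$. So the first term is $\res\tr(dG\,G^{-1}\wedge A)$. Again by \eqref{vert}, $\tr(G^{-1}d_KG)=\tr(G^{-1}\theta(b))$. At $z=0$ this reads $d\log\det g(0)=-s\tr c_0$, and \eqref{admf} follows.
\end{proof}

\begin{remark}
In case (i), if $G(0)$ is invertible, then \eqref{vert} shows that both terms on the right of \eqref{admf} vanish for $s=0$. Moreover, adding $\res(d\log f\wedge\tr A)$ to \eqref{admf} replaces $G$ in the residue by $fG$, which is the relative connection matrix divided by $\nu$. With $m=s+1$, theorem \ref{precise} therefore specializes to the main theorem of \cite{BE}.
\end{remark}

\begin{prop}\label{comp}
Let $R$ be of type {\rm(O)} or {\rm(C)}, and suppose the entries of $G$ and $b$ involve only finitely many negative powers of $z$. Let $\hat M$ be the connection over $K((z))$ with the same matrix. If $TD$ has the same finite index on $M^-$ and on $\hat M^-$, then $e(M)=e(\hat M)$. In particular, \eqref{admf} holds for $M$ if $\hat M$ is as in proposition \ref{adm}{\rm(ii)} and the index on $M^-$ is $-rs$.
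\end{prop}
\begin{proof}
The space of polynomials $\hat M^-$ is dense in $M^-$ and stable under $TD$ and $TB$. Choose a bordering $Y$ of $TD|_{\hat M^-}$ as in \eqref{standard}, with $\ell$ depending on finitely many coefficients. It extends to $M^-$ as a Fredholm operator of index $0$. The image of the extension is dense and closed, so the extension is a bordering too.

The operator $[TD,TB]=P_-bP_+G-P_-GP_+b$ takes values in a finite dimensional space of polynomials. Hence $Y^{-1}\delta Y$ takes values in a finite dimensional subspace of $(\hat M^-\oplus K^n)\otimes\Omega$, and its two traces agree.
\end{proof}

The coordinate in proposition \ref{ind}(i) need not extend over the disc. This allows us to treat essential singularities. Put $\varpi=|p|^{1/(p-1)}$ in residue characteristic $p>0$, and $\varpi=1$ in residue characteristic $0$.

\begin{cor}\label{exp}
Let $R$ be of type {\rm(O)} with $\rho=1$. Let $s\ge1$ be invertible in the residue field. Let $y=cz^{-s}(1+h)$, where $c\in K$, $|c|\ge\varpi$, and $h\in R$ satisfies $|h|<1$ on some annulus $\rho_0<|z|<1$. Then for $M=(R,d+dy)$,
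$$e(M)=\res\big(d\log\theta(y)\wedge dy\big)+\frac{s+1}2\,d\log c.$$
\end{cor}
\begin{proof}
The function $z(1+h)^{-1/s}$ is another coordinate of $R$, and $y$ is a monomial in it. In particular $G=\theta(y)$ is a unit. By proposition \ref{ind}, for any fixed $t$,
$$e(M)-\res(d\log G\wedge dy)=\varepsilon(M,t)-\varepsilon(R,t)-\res\Big(d\log\big(t\tfrac{dy}{dt}\big)\wedge dy\Big),$$
and the right side does not depend on the coordinate. So we may assume $h=0$.

Then $P_{-s}D=-scz^{-s}(1-N)$ on $R^-$, with $N=(sc)^{-1}T(z^s\theta)$. For every integer $n$ we have $|n(n-s)\cdots(n-(k-1)s)|\le|k!|$. So on the circle of radius $\rho'<1$ the norm of $N^k$ is at most $|k!|\,|c|^{-k}\rho'^{\,ks}$, which tends to $0$. Thus $1-N$ is invertible and $\ind TD=-s$. Now apply proposition \ref{comp}.
\end{proof}

\section{The proof of the main Theorem}\label{s5}

We first suppose that there is a unit $t$ on $U$ with $dt$ nowhere zero. Put $V=\Gamma(U,E)$. It is a space: it is the union, over a sequence of neighborhoods and of bounds on the poles, of Fr\'echet spaces of sections. The de Rham complex is $D_t:V\to V$, and the Gau\ss-Manin connection is induced by $B_t$.

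\begin{prop}\label{prod}
The principal part map $P:V\to\bigoplus_xM_x^-$ is Fredholm. The cohomology is finite dimensional if and only if all $M_x$ have finite index, and then
$$\det H_{DR}(U,E)=\sum_x\varepsilon(M_x,t).$$
\end{prop}
\begin{proof}
Use the bases of the $M_x$ to glue $E$ to the trivial bundle on each disc, and to choose a lattice at each point. This gives a vector bundle $\bar E$ on $X$, which is algebraic by GAGA. The Mayer-Vietoris sequence yields, after passing to the direct limit over the annuli, an exact sequence
\begin{equation}\label{MV}
0\to H^0(X,\bar E)\to V\xrightarrow{P}\bigoplus_xM_x/M_x^+\to H^1(X,\bar E).
\end{equation}
So $P$ is Fredholm.

Let $\Lambda$ be $D_t$ or $B_t$, and let $j_x:V\to M_x$ be the restriction. The component at $x$ of $P\Lambda-(T\Lambda)P$ is $P_-\Lambda P_+j_x$. In types (P) and (O) it is nuclear by lemma \ref{toep}. In type (C), $j_x$ factors through the Fr\'echet space of sections on one fixed annulus. So $P_+j_x$ is nuclear, by the argument of that lemma.

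Therefore $\delta P\equiv0$ and $PD_t\equiv(\bigoplus_xTD_t)P$. This gives the assertion on finiteness. By lemma \ref{tau}(i), $\tau(D_t)=\sum_x\tau(TD_t)$. By lemma \ref{tau}(ii), $\tau(D_t)=-\det H_{DR}(U,E)$.
\end{proof}

Subtract $r$ times the same formula for $\sO$ and apply proposition \ref{ind}(ii). This proves \eqref{formula} for $\nu=dt/t$.

Now let $t$ be any non-constant rational function, and $\nu=dt/t$. Both $t$ and $\theta(t)$ are units in each $R_x$, since $t$ and $dt$ have finitely many zeros and poles. Remove those zeros and poles which lie in $U$, as new holes of type (P). Then \eqref{formula} holds on the smaller curve.

At a new hole $y$ there is a basis with $G=0$, and then $b$ is constant by \eqref{vert}. So $M_y$ has finite index, $e(M_y)=0$, and
$$\res_y(d\log f_y\wedge\tr A_y)=-(\ord_y\nu+1)\,(\det E)|_y.$$
By the Gysin sequence, putting $y$ back adds to $\det H_{DR}$ the determinant over $K$ of the fibre $E_y$. This determinant is $(\det E)|_y+r\det_KK(y)$. So the left side of \eqref{formula} increases by $(\det E)|_y$. This proves the finiteness criterion in general, and \eqref{formula} on $U$ for $\nu=dt/t$.

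When $\nu$ is multiplied by $h\in K(X)^\times$, the right side of \eqref{formula} decreases by
$$\chi(h)=(\det E)|_{\dv_Uh}+\sum_x\res_x(d\log h\wedge\tr A_x).$$
If $h$ is not constant and $t=1/(h-1)$, then $dt/t=h\cdot d(t+1)/(t+1)$. The formula holds for both logarithmic forms, so $\chi(h)=0$. Since $\chi$ is a homomorphism, it vanishes identically. Hence \eqref{formula} holds for all $\nu$.

Finally, suppose all $K_x=K$. Let $U_0$ be the algebraic curve obtained from $X$ by removing the points $z=0$. By \eqref{MV} and Serre vanishing, the quotient of the de Rham complex of $(U,\sO)$ by that of $(U_0,\sO)$ is given by $\theta$ acting on $\bigoplus_xR_x^-/z^{-1}K[z^{-1}]$. This is acyclic. The cohomology of $U_0$ is built from trivial connections and from $H^1_{DR}(X)$, which has a horizontal symplectic form. So its determinant is trivial. This completes the proof of theorems \ref{precise} and \ref{main}. \qed

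\section{Frobenius Structures}\label{s6}

In this section $K$ is discretely valued, with residue field $k$ of characteristic $p$, and contains $\pi$ with $\pi^{p-1}=-p$. Let $\sigma$ be a continuous endomorphism of $K$ lifting the $q$-th power map, where $q$ is a power of $p$. We are given a $\sigma$-linear map $\sigma^*:\Omega\to\Omega$ which preserves a lattice and satisfies $\sigma^*d_K=d_K\sigma$. For example, $\Omega$ may be $0$, or the module of continuous differentials if $k$ has a finite $p$-basis.

A \emph{line with connection and Frobenius} is given by a pair $(\Theta,F)\in\Omega\times K^\times$ with $d\log F=\sigma^*\Theta-\Theta$. Multiplying the basis by $\gamma\in K^\times$ replaces the pair by $(\Theta+d\log\gamma,\,F\sigma(\gamma)/\gamma)$.

We shall need the constant
$$\kappa=\lim_{n\to\infty}\frac{\pi^{q^n}}{(q^n)!}\in\Q_p(\pi)^\times.$$
The limit exists and is non-zero, because the Gau\ss-Wilson theorem gives $(p^{n+1})!/(p^n)!\in(-p)^{p^n}(1+p^{n+1}\Z_p)$ for $n\ge2$. We have $d_K\kappa=0$, and
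\begin{equation}\label{kappa}
\kappa^{q-1}=\lim_{n\to\infty}\frac{(q^{n+1})!}{((q^n)!)^q}.
\end{equation}

Let $F_1$ and $F_2$ be Fredholm endomorphisms of $V$ and $V'$. Let $Y$ and $Y'$ be borderings of them with the same auxiliary summands. Let $h:V'\to V$ be Fredholm with $F_1h\equiv hF_2$. Choose a bordering $Z$ of $h$ on new auxiliary summands, and put
$$\langle Y,h,Y'\rangle=\det(Y^{-1}ZY'Z^{-1})\in K^\times.$$
Here each factor is extended by the identity on the summands it does not involve. Replacing $Z$ by $Z(1+N)$ multiplies the result by $\det(1+N)\det(1+N)^{-1}$. So the symbol depends only on $h$ modulo nuclear operators. It is multiplicative in direct sums, and
\begin{align}
\langle Y,h,Y'\rangle\langle Y',h',Y''\rangle&=\langle Y,hh',Y''\rangle,\label{S1}\\
\langle cY,h,cY'\rangle&=c^{\ind h}\langle Y,h,Y'\rangle,\label{S2}\\
d\log\langle Y,h,Y'\rangle&=\tau(Y')-\tau(Y).\label{S3}
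\end{align}
Formula \eqref{S1} is the multiplicativity of $\det$. In \eqref{S2}, $cY$ means $(c\oplus1)Y$, so that $c\in K^\times$ does not act on the auxiliary summand. For $Z:V'\oplus K^n\to V\oplus K^{n'}$, the extra factor is the determinant of $(1\oplus c)Z(1\oplus c^{-1})Z^{-1}$, which is $c^{n'-n}$. Formula \eqref{S3} assumes that $\delta F_1,\delta F_2,\delta h$ are nuclear, and follows from \eqref{jacobi}.

A superscript $\sigma$ denotes completed extension of scalars along $\sigma$, applied to each Banach space of an inductive limit. It amounts to applying $\sigma$ to matrix entries. So it acts on symbols by $\sigma$, and on $\tau$ by $\sigma^*$.

\begin{defn}\label{sys}
A \emph{Frobenius system} consists of a space $V$ with connection, and of Fredholm operators $D:V\to V$ and $\Psi:(V^\sigma)^q\to V$, such that:
\begin{itemize}
\item[(a)] $V$ is the inductive limit of Banach spaces $V_j$ of countable type, and $D$ is a bounded endomorphism of each $V_j$;
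\item[(b)] $1+\lambda D$ is bijective on $V$ for all sufficiently small $\lambda\in K$;
\item[(c)] $\delta D\equiv0$, $\delta\Psi\equiv0$, and $D\Psi\equiv\Psi\circ\bigoplus_{i=0}^{q-1}(qD^\sigma+i)$.
\end{itemize}
An \emph{equivalence} is a Fredholm operator $h:V'\to V$ with $\delta h\equiv0$, $Dh\equiv hD'$ and $\Psi\circ(h^\sigma)^{\oplus q}\equiv h\Psi'$.
\end{defn}

\begin{lem}\label{small}
Let $D$ and $D'$ satisfy {\rm(a)} and {\rm(b)}, and let $h$ be Fredholm with $Dh\equiv hD'$. Let $\lambda\in\Q$ tend to $0$ in $K$. Then $\langle1+\lambda D,h,1+\lambda D'\rangle\to1$. If $\delta D\equiv0$, then also $\tau(1+\lambda D)\to0$.
\end{lem}
\begin{proof}
The symbol is $\det(1+\lambda(1+\lambda D)^{-1}N)$, where $N=Z(D'\oplus0)Z^{-1}-(D\oplus0)$ is nuclear and independent of $\lambda$. Write $N=N_1CN_2$. The operator $N_1$ factors through some $V_j\oplus K^{n'}$, and there $(1+\lambda D)^{-1}$ has norm at most $1$ for small $\lambda$. So the symbol is the determinant of $1+C_\lambda$ on $c_0$, with $C_\lambda$ completely continuous of norm $O(|\lambda|)$. The same argument applies to $\tau(1+\lambda D)=\lambda\tr((1+\lambda D)^{-1}\delta D)$.
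\end{proof}

Put $I=\Z[1/p]\cap[0,1)$. Only finitely many $\alpha\in I$ have $p$-adic absolute value below a given bound. For $0\le i<q$ put $\alpha_i=(\alpha+i)/q$. The map $(\alpha,i)\mapsto\alpha_i$ is a bijection $I\times\{0,\dots,q-1\}\to I$, and $|\alpha_i|>|\alpha|$ if $\alpha\neq0$. In a Frobenius system,
\begin{equation}\label{split}
(D+\alpha)\Psi\equiv\Psi\circ\bigoplus_iq\,(D+\alpha_i)^\sigma.
\end{equation}
By (b), $D+\alpha$ is bijective for almost all $\alpha$. By \eqref{split} and descending induction on $|\alpha|$, it is Fredholm of index $0$ for all $\alpha\ne0$.

Choose a bordering $Y_0$ of $D$. For $\alpha\ne0$ choose an automorphism $Y_\alpha\equiv D+\alpha$ of $V$, equal to $D+\alpha$ for almost all $\alpha$. Put $\mu=\ind\Psi$ and
$$\Delta_\alpha=\Big\langle Y_\alpha,\ \Psi,\ \bigoplus_iq\,Y_{\alpha_i}^\sigma\Big\rangle.$$
By \eqref{S2} and lemma \ref{small} with $\lambda=1/\alpha$, we have $\alpha^{-\mu}\Delta_\alpha\to1$ and $\tau(Y_\alpha)\to0$. So we may define
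\begin{equation}\label{ThetaF}
\Theta=\sum_{\alpha\in I}\tau(Y_\alpha),\qquad F=\kappa^{-\mu}\,\Delta_0\prod_{\alpha\in I,\ \alpha\ne0}\alpha^{-\mu}\Delta_\alpha.
\end{equation}

\begin{prop}\label{line}
The pair $(\Theta,F)$ defines a line $\sL(V)$ with connection and Frobenius, and the class of its connection is $\tau(D)$. Up to isomorphism, $\sL(V)$ is independent of the choices and invariant under equivalences. It takes direct sums to tensor products.
\end{prop}
\begin{proof}
By \eqref{S3}, $d\log\Delta_\alpha=\sum_i\sigma^*\tau(Y_{\alpha_i})-\tau(Y_\alpha)$. Summing over $I$ gives $d\log F=\sigma^*\Theta-\Theta$.

Let $\Theta_n$ be the sum of the $\tau(Y_\alpha)$, and $F_n$ the product of the $\alpha^{-\mu}\Delta_\alpha$, over all $\alpha\notin q^{-n}\Z$. Summing over these $\alpha$ gives $d\log F_n=\sigma^*\Theta_{n+1}-\Theta_n$. Since $\Theta_n\to0$ and $F_n\to1$,
$$\Theta-\tau(Y_0)=\Theta_0=-d\log\prod_{n\ge0}\sigma^n(F_n).$$
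So $\Theta$ has class $\tau(D)$. The assertion on direct sums is clear.

Let $h:V'\to V$ be an equivalence of index $d$. Then $\mu'=\mu+(q-1)d$ and $\ind D'=\ind D$. Adding an identity block to $Y_0$ changes nothing in \eqref{ThetaF}. So we may assume that $Y_0$ and $Y'_0$ have the same auxiliary summands. Put $c_\alpha=\langle Y_\alpha,h,Y'_\alpha\rangle$. By \eqref{S1} and \eqref{S2},
$$c_\alpha\Delta'_\alpha=\Delta_\alpha\prod_iq^d\sigma(c_{\alpha_i}).$$
Write $c_0=\gamma_0$, and $c_\alpha=\alpha^d\gamma_\alpha$ for $\alpha\ne0$. By lemma \ref{small}, the product $\gamma=\prod_\alpha\gamma_\alpha$ converges. The last relation becomes
\begin{gather*}
\frac{\Delta_0'}{\Delta_0}=(q!)^d\,\frac{\prod_i\sigma(\gamma_{i/q})}{\gamma_0},\\
\frac{\alpha^{-\mu'}\Delta'_\alpha}{\alpha^{-\mu}\Delta_\alpha}=\prod_i\Big(1+\frac i\alpha\Big)^d\cdot\frac{\prod_i\sigma(\gamma_{\alpha_i})}{\gamma_\alpha}\qquad(\alpha\ne0).
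\end{gather*}
For the numerical factors with $\alpha=j/q^n$ we have the identity
$$q!\prod_{j=1}^{q^n-1}\prod_{i=0}^{q-1}\frac{j+iq^n}j=\frac{(q^{n+1})!}{((q^n)!)^q}.$$
By \eqref{kappa}, the numerical factors therefore multiply to $\kappa^{(q-1)d}=\kappa^{\mu'-\mu}$. Hence $F'=F\sigma(\gamma)/\gamma$. By \eqref{S3}, $\Theta'=\Theta+d\log\gamma$. Thus $\sL(V')\cong\sL(V)$. The case $h=1$ gives the independence of the choices.
\end{proof}

We turn to the geometric situation. Take a smooth, projective, geometrically connected curve over $k$, and an affine open subset whose complement is \'etale over $k$. Suppose given a unit on this subset whose differential has no zero. (For perfect $k$, one exists after removing finitely many points.) Let $X$ be the generic fibre of a smooth lift of the curve. Let $U$ be the complement of the residue discs at infinity, which are holes of type (O) and radius $1$. Lift the unit to a unit $t$ on $U$.

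We recall the standard description of $F$-isocrystals (see \cite{Cr}, \cite{Ke}). Since $t$ is an \'etale coordinate, there is a unique $\sigma$-linear lift $\varphi$ of Frobenius to $\Gamma(U,\sO)$ with $\varphi(t)=t^q$. It extends to each $R_x$. If $g\in R_x$ converges on the circle of radius $\rho^q$, then $|\varphi(g)|_\rho=|g|_{\rho^q}$, provided $\rho$ exceeds a bound $<1$ independent of $g$. Each of these rings is free over the linearization of $\varphi$, with basis $1,t,\dots,t^{q-1}$.

Let $E$ be a vertical connection on $U$ with a horizontal isomorphism $\varphi^*E\cong E$, and let $\Phi$ be the resulting $\varphi$-linear map. Horizontality means
$$D_t\Phi=q\Phi D_t,\qquad B_t\Phi=(\Phi\otimes\sigma^*)B_t.$$
For $\Omega=0$ this is just an overconvergent $F$-isocrystal. Its rigid cohomology is $H_{DR}(U,E)$, which is finite dimensional by \cite[Theorem 1.2.1]{Ke}. Frobenius acts by $\Phi$ on $\ker D_t$ and by $q\Phi$ on $\coker D_t$.

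Both on $V=\Gamma(U,E)$ and on $M_x$, the operator
$$\Psi(v_0,\dots,v_{q-1})=\sum_it^i\Phi(v_i)$$
is an isomorphism. With $D=D_t$ and the connection $B_t$, it satisfies the relations of definition \ref{sys}(c) as equalities.

\begin{lem}\label{geom}
The triples $(V,D_t,\Psi)$ and $(M_x^-,TD_t,T\Psi)$ are Frobenius systems, and $P:V\to\bigoplus_xM_x^-$ is an equivalence.
\end{lem}
\begin{proof}
The Fredholm properties and the congruences follow from lemma \ref{toep}, proposition \ref{prod}, and the proof of the latter applied also to $\Psi$. For (a), take $\rho$ close to $1$. Use the sections on the affinoid $U_\rho$ obtained by removing the discs $|z|<\rho$, and the principal parts $M^-_{x,\rho}$ which converge on $|z|\ge\rho$.

It remains to check (b). In a basis $\mathbf e$ of $M=M_x$, write $D_t=f\theta+H$. Fix $\rho_0$ so close to $1$ that $f$, $H$, the matrix of $\Phi$ and its inverse converge for $\rho_0\le|z|<1$, and that the formula for $|\varphi(g)|_\rho$ holds for $\rho\ge\rho_0$. The function $f$ is bounded on this annulus, as is every unit of the Robba ring over a discretely valued field.

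Given $\rho\in[\rho_0,1)$, choose $n\ge0$ with $\rho^{q^n}\in[\rho_0,\rho_0^{1/q}]$. On the circle of radius $\rho$, $\Phi^n(\mathbf e)$ is a basis, and in this basis $D_t=f\theta+q^n\varphi^n(H)$. So the spectral radius of $D_t$ on that circle is at most
$$c=\max\Big(\sup_{\rho_0\le\rho'<1}|f|_{\rho'},\ \sup_{\rho_0\le\rho'\le\rho_0^{1/q}}|H|_{\rho'}\Big),$$
which is independent of $\rho$. For $|\lambda|c<1$, the series $\sum(-\lambda D_t)^n$ converges in operator norm on each of these circles. By the maximum principle, for small $\lambda$ it converges on the sections over each closed subannulus and over each $U_\rho$. This proves (b) for $V$.

It also shows that $1+\lambda D_t$ is bijective on $M$ and on the subspace $M_0$ of sections over $\rho_0\le|z|<1$. So $1+\lambda TD_t$ is bijective on $M^-/M^-_{\rho_0}=M/M_0$. For small $\lambda$ it is bijective on the Banach space $M^-_{\rho_0}$ as well, and hence on $M^-$.
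\end{proof}

\begin{defn}
We put $\sE(M_x,t)=\sL(M_x^-,TD_t,T\Psi)^{-1}$.
\end{defn}

By proposition \ref{line}, the connection on this line has class $\varepsilon(M_x,t)$. A change of basis or of coordinate induces an equivalence, by lemma \ref{toep}. So $\sE(M_x,t)$ depends only on $t$ and on $M_x$ with its connection and Frobenius.

\begin{proof}[Proof of theorem \ref{mainF}]
By proposition \ref{line} and lemma \ref{geom}, it is enough to show that $\sL(V)\cong\det H^1\otimes(\det H^0)^{-1}$.

On $V$, the operator $\Psi$ is an isomorphism and \eqref{split} is an equality. By descending induction, $D_t+\alpha$ is bijective for every $\alpha\ne0$. Take $Y_\alpha=D_t+\alpha$ for these $\alpha$. Then $\mu=0$, and $\Delta_\alpha=1$ and $\tau(Y_\alpha)=0$ for $\alpha\ne0$.

Choose bases of $H^0$ and $H^1$, and take $Y_0$ as in \eqref{standard}. By lemma \ref{tau}(ii), $\Theta=\tau(Y_0)$ is the connection form of $\det H^1\otimes(\det H^0)^{-1}$ in these bases. Moreover $F=\det(Y_0^{-1}Y')$, where
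$$Y'=\Psi\Big(\bigoplus_iqY_{i/q}^\sigma\Big)\Psi^{-1}.$$
The operator $Y'$ is again a bordering of $D_t$ of the form \eqref{standard}. The corresponding bases are the images of the chosen ones under $q\Phi$ on $H^1$ and under $\Phi$ on $H^0$.

Filter the source of $Y_0$ and $Y'$ by $\ker D_t\subset V\subset V\oplus K^n$. Filter their target by $K^{n'}\subset D_tV\oplus K^{n'}\subset V\oplus K^{n'}$. Both borderings respect these filtrations, and both induce $D_t$ on the middle graded piece. Comparing them on the other two pieces gives
$$F=\frac{\det(q\Phi\,|\,H^1)}{\det(\Phi\,|\,H^0)},$$
the determinants being taken in the chosen bases. This proves the theorem.
\end{proof}

\begin{thebibliography}{BBE}

\bibitem[AM]{AM} T. Abe, A. Marmora, Product formula for $p$-adic epsilon factors, J. Inst. Math. Jussieu {\bf 14} (2015), 275--377.

\bibitem[BBE]{BBE} A. Beilinson, S. Bloch, H. Esnault, $\varepsilon$-factors for Gauss-Manin determinants, Moscow Math. J. {\bf 2} (2002), 477--532.

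\bibitem[BE]{BE} S. Bloch, H. Esnault, A formula for Gau\ss-Manin determinants, arXiv:math/0004079.

\bibitem[CP]{CP} R. Carey, J. Pincus, Joint torsion of Toeplitz operators with $H^\infty$ symbols, Integral Equations Operator Theory {\bf 33} (1999), 273--304.

\bibitem[CD]{CD} G. Christol, B. Dwork, Modules diff\'erentiels sur des couronnes, Ann. Inst. Fourier {\bf 44} (1994), 663--701.

\bibitem[CM]{CM} G. Christol, Z. Mebkhout, Sur le th\'eor\`eme de l'indice des \'equations diff\'erentielles $p$-adiques III, Ann. of Math. {\bf 151} (2000), 385--457.

\bibitem[Cr]{Cr} R. Crew, Finiteness theorems for the cohomology of an overconvergent isocrystal on a curve, Ann. Sci. \'Ec. Norm. Sup. {\bf 31} (1998), 717--763.

\bibitem[Gr]{Gr} M. Groechenig, Higher de Rham epsilon factors, arXiv:1807.03190.

\bibitem[Gu]{Gu} Q. Guignard, Geometric local $\varepsilon$-factors, arXiv:1902.06523.

\bibitem[Ke]{Ke} K. Kedlaya, Finiteness of rigid cohomology with coefficients, Duke Math. J. {\bf 134} (2006), 15--97.

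\bibitem[La]{La} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, Publ. Math. IH\'ES {\bf 65} (1987), 131--210.

\bibitem[Lz]{Lz} M. Lazard, Les z\'eros des fonctions analytiques d'une variable sur un corps valu\'e complet, Publ. Math. IH\'ES {\bf 14} (1962), 47--75.

\bibitem[Pa]{Pa} D. Patel, De Rham $\varepsilon$-factors, Invent. Math. {\bf 190} (2012), 299--355.

\bibitem[Ro]{Ro} P. Robba, Indice d'un op\'erateur diff\'erentiel $p$-adique IV, Ann. Inst. Fourier {\bf 35} (1985), no. 2, 13--55.

\bibitem[Sc]{Sc} P. Schneider, Nonarchimedean Functional Analysis, Springer, 2002.

\bibitem[Se]{Se} J.-P. Serre, Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques, Publ. Math. IH\'ES {\bf 12} (1962), 69--85.

\bibitem[Ta]{Ta} J. Tate, Residues of differentials on curves, Ann. Sci. \'Ec. Norm. Sup. {\bf 1} (1968), 149--159.

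\bibitem[Ya]{Ya} S. Yasuda, Local $\varepsilon_0$-characters in torsion rings, J. Th\'eor. Nombres Bordeaux {\bf 19} (2007), 763--797.

\end{thebibliography}

\end{document}
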